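\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\operatorname{Ad}}
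\newcommand{\NS}{\operatorname{NS}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Contact manifolds without microdifferential operators]{Compact complex contact manifolds without a sheaf of microdifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara showed that the local rings of microdifferential operators on a complex contact manifold always glue into an
algebroid. We prove that in general there is no way to glue them into a sheaf of rings. Namely, in every odd dimension
$\ge 5$ we construct a compact contact manifold carrying no such sheaf, convergent or formal.
On a compact K\"ahler contact manifold a formal sheaf always exists.
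\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the existence problem for quantizations of complex contact manifolds.
By the Darboux theorem, such a manifold is locally isomorphic to the projectivized cotangent bundle $P^*X$ of a complex
manifold $X$. On $P^*X$ one has the sheaf of rings $\EE_X$ of {\it microdifferential operators} of Sato, Kawai and
Kashiwara \cite{SKK}, as well as its completion $\wh{\EE}_X$ with respect to the order filtration.
Contact transformations lift locally to isomorphisms of these rings, but the liftings are not unique.

\begin{defi}
Let $Y$ be a complex contact manifold. An {\it $\EE$-algebra} (resp., a {\it formal $\EE$-algebra}) on $Y$ is a filtered sheaf
of $\C$-algebras obtained by gluing the sheaves $\EE_X$ (resp., $\wh{\EE}_X$) on Darboux charts of $Y$ by means of
filtered isomorphisms preserving principal symbols.
\end{defi}

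For $\EE_X$ the conditions on the gluing isomorphisms are automatic (see \cite[Sec.\ 3.1]{DK}), so an $\EE$-algebra is just a
sheaf of $\C$-algebras isomorphic to $\EE_X$ in Darboux charts. Its completion is a formal $\EE$-algebra.

Does every contact manifold carry an $\EE$-algebra? Kashiwara \cite{Kas} expected a negative answer, and he bypassed the
question by gluing the categories of modules rather than the rings. In the terminology introduced later by Kontsevich \cite{Kont},
he constructed a canonical {\it algebroid} on $Y$.
Since then Boutet de Monvel \cite{BdM} has classified formal $\EE$-algebras on $P^*X$, while Polesello \cite{Pol}
and D'Agnolo and Polesello \cite{DP} have classified the algebroids locally modeled on $\EE_X$ over an arbitrary $Y$.
The possibility that $Y$ has no $\EE$-algebra at all is pointed out in the introductions to \cite{Pol} and \cite{DP},
but to our knowledge no example has been given. The difficulty is that one has to
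rule out global objects in all of these algebroids, not only in the canonical one.
Our main result provides such examples, even among compact manifolds.

\medskip

\noindent
{\bf Theorem A} [see Thm.\ \ref{main-thm}]. {\it For every $n\ge 2$ there is a compact connected complex contact manifold
of dimension $2n+1$ which carries no formal $\EE$-algebra, and hence no $\EE$-algebra.}

\medskip

The proof rests on a necessary condition valid for all contact manifolds. Let $\wt{Y}\to Y$ be the symplectic cone over $Y$.
We denote by $\OO(m)$ the sheaf on $Y$ of functions on $\wt{Y}$ homogeneous of degree $m$,
by $\wt{\Om}^k$ the sheaf of $\C^*$-invariant $k$-forms on $\wt{Y}$, and by $\wt{\Om}^k_{cl}$ the subsheaf of closed forms.
Contraction with the Poisson bivector gives a map $\pi:\wt{\Om}^2\to\OO(-1)$.
Let $\at_2(Y)\in H^2(Y,\Om^2_Y)$ be the trace of the square of the Atiyah class of $T_Y$.

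\medskip

\noindent
{\bf Theorem B} [see Thm.\ \ref{obstruction-thm}]. {\it If $Y$ carries a formal $\EE$-algebra then the equation
$$24\,\pi(\la^2)=\pi(\at_2(Y)) \quad\text{in } H^2(Y,\OO(-1))$$
has a solution $\la\in H^1(Y,\wt{\Om}^1_{cl})$.}

\medskip

The right-hand side is a homogeneous version of the first Rozansky--Witten class, in the form given by Kapranov \cite{Kap}.
For a symplectic manifold $M$ this class is known to obstruct the existence of a sheaf of algebras representing the
{\it canonical} quantization; see Bezrukavnikov and Kaledin \cite[Rem.\ 4.3]{BK} and
Bressler, Gorokhovsky, Nest and Tsygan \cite[Sec.\ 5.3]{BGNT}. Theorem B is a contact counterpart of these results,
and we prove it by a direct calculation.
In the symplectic case the obstructions can often be removed by changing the period of the quantization order by order
(see \cite{NT}, \cite{BK}). In the contact case the only freedom at this order is the choice of $\la$.

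Thus, we need a contact manifold with a nonzero Rozansky--Witten class and with very few classes $\la$.
Our examples are fibered in elliptic curves, as in the holomorphic Boothby--Wang construction of Foreman \cite{For}.
The base of this fibration is a flat bundle with fiber $S^{n-1}$, where $S$ is an elliptic K3 surface of Mordell--Weil rank $18$,
over a secondary Kodaira surface. (For an earlier use of flat bundles with monodromy of infinite order to construct non-K\"ahler
manifolds, see \cite{Mag}.) The Rozansky--Witten class comes from $c_2(S)=24$.
On the other hand, the Kodaira surface has $b_2=0$, and the only classes in $H^2(S,\C)$ fixed by the monodromy are the
multiples of the class of a fiber, which has square zero.

The examples are not K\"ahler, and the classification of compact K\"ahler contact manifolds
(see \cite{KPSW}, \cite{Dem}, \cite{Liu}) shows that this cannot be avoided.

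\medskip

\noindent
{\bf Theorem C} [see Thm.\ \ref{kahler-thm}]. {\it Every compact K\"ahler contact manifold carries a formal $\EE$-algebra.}

\medskip

A contact manifold of dimension $1$ is a curve $X=P^*X$, so it carries $\EE_X$. Hence, the only dimension not covered by
our results is $3$, where we do not know the answer.

Section \ref{obstruction-sec} deals with arbitrary contact manifolds. We compare the local models up to the second order
in Section \ref{connection-sec}, deduce Theorem B in Section \ref{gluing-sec}, and prove Theorem C in Section \ref{kahler-sec}.
Section \ref{example-sec} contains the construction of the examples and the proof of Theorem A.

\medskip

\noindent
{\it Conventions}. Manifolds are complex analytic and dimensions are complex, unless stated otherwise.
We sum over repeated tensor indices. For an open covering $(U_i)$ we write $U_{ij}=U_i\cap U_j$, etc.

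\section{An obstruction to the existence of $\EE$-algebras}\label{obstruction-sec}

\subsection{Generalities on contact manifolds}\label{general-sec}

Let $Y$ be a contact manifold of dimension $2n+1$, and let $\wt{Y}\sub T^*Y$ be the set of nonzero covectors vanishing on the
contact distribution. We denote by $\eta$ the Liouville form on $\wt{Y}$, by $\om=d\eta$ the symplectic form,
and by $\theta$ the Euler vector field, so that $\eta=\iota_\theta\om$. Homogeneous tensors and differential operators
on the preimage of $U\sub Y$ will be viewed as sections of sheaves over $U$. Note that $K_Y\simeq\OO(-n-1)$.

In local coordinates on $\wt{Y}$ we write $\om=\frac12\om_{ab}dy^a\we dy^b$ and define the bivector $\pi$ by
$\pi^{ab}\om_{cb}=\de^a_c$. It has degree $-1$. We set
$$\pi(\beta\we\beta')=\pi^{ab}\beta_a\beta'_b, \qquad \{f,g\}=\pi(df\we dg).$$
Then $\pi(\iota_X\om\we\iota_{X'}\om)=\om(X,X')$ for vector fields $X,X'$.

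By a {\it flat symplectic connection} over $U\sub Y$ we mean a $\C^*$-invariant flat torsion-free holomorphic connection $\nabla$
on the tangent bundle of the preimage of $U$, such that $\nabla\om=0$. We denote by $\nabla_{ab}f$ and $\nabla_{abc}f$ the
iterated covariant derivatives of a function $f$. They are symmetric in the indices. Set
$$B_\nabla(f,g)=\pi^{aa'}\pi^{bb'}\,\nabla_{ab}f\cdot\nabla_{a'b'}g.$$
We say that $\nabla$ is {\it radial} if
$$\nabla_a\eta_b=\tfrac12\om_{ab}.$$
Radial flat symplectic connections exist locally. Indeed, $Y$ is locally isomorphic to $\PP^{2n+1}$ with its standard contact structure.
The cone over $\PP^{2n+1}$ is $(\C^{2n+2}\setminus 0)/\pm1$, with $\eta=\frac12\om_{ab}y^ady^b$ for a constant matrix $(\om_{ab})$,
and we can take the standard flat connection on $\C^{2n+2}$.

Let $\wh{\OO}$ denote the filtered sheaf of formal series $\sum_{m\le m_0}f_m$, with $f_m\in\OO(m)$.
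A choice of coordinates $(x_i)$ on $X$, with the dual coordinates $(\xi_i)$, identifies $\wh{\EE}_X$ with $\wh{\OO}$ via the total symbol,
the product being $\sum_I\frac{1}{I!}\pa_\xi^If\cdot\pa_x^Ig$. Let us pass to the Weyl symbol, that is, apply the operator
$\exp(-\frac12\sum_i\pa_{x_i}\pa_{\xi_i})$. Then the product becomes the Moyal product. In particular, for $f\in\OO(m)$ and $g\in\OO(m')$
it has the form
\begin{equation}\label{moyal-eq}
f*g=fg+\tfrac12\{f,g\}+\tfrac18B_\nabla(f,g)+(\text{terms of degree}\le m+m'-3),
\end{equation}
where $\nabla$ is the flat symplectic connection for which $(x_i,\xi_i)$ are affine coordinates.
This is the only property of $\wh{\EE}_X$ used in the proofs of Theorems A and B.

For a $\C$-linear operator $D$ on functions we set
$$\de D(f,g)=D(fg)-fD(g)-gD(f).$$

\begin{lem}\label{der-lem}
Let $D$ be a $\C$-linear endomorphism of degree $k$ of the graded sheaf $\bigoplus_m\OO(m)$, such that $\de D=0$.
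Then $D$ is a holomorphic vector field on $\wt{Y}$, homogeneous of degree $k$.
\end{lem}

\begin{proof}
Choose local coordinates $(u_i)$ on $Y$ and a local generator $\tau$ of $\OO(1)$. After subtracting a vector field we can assume that
$D$ kills $\tau$ and all $u_i$, and hence all polynomials in the $u_i$.
Let $\mathfrak m\sub\OO_{Y,y}$ be the maximal ideal. By the Leibniz rule, $D(\mathfrak m^{N+1})\sub\mathfrak m^N\OO(k)_y$.
Since every germ is congruent to a polynomial modulo $\mathfrak m^{N+1}$, we get
$D(\OO_{Y,y})\sub\bigcap_N\mathfrak m^N\OO(k)_y=0$.
\end{proof}

\subsection{Changing the connection}\label{connection-sec}

The relation between symplectic connections and the second order terms of star products goes back to \cite{BFFLS}.
We need the following explicit form of it.

Let $\nabla$ and $\nabla'=\nabla+\Ga$ be flat symplectic connections, so that
$$\nabla'_{ab}f=\nabla_{ab}f-\Ga^c_{ab}\pa_cf.$$
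Since both are torsion-free and preserve $\om$, the tensors
$$\Ga_{abc}=\Ga^d_{ab}\om_{dc}, \qquad \Ga^{abc}=\pi^{aa'}\pi^{bb'}\Ga^c_{a'b'}$$
are totally symmetric. Note that $\Ga^c_{ab}=\pi^{cd}\Ga_{abd}$.
The tensor $Q^{cd}=\pi^{aa'}\pi^{bb'}\Ga^c_{ab}\Ga^d_{a'b'}$ is also symmetric.
We define a differential operator of degree $-2$ by
\begin{equation}\label{D-def-eq}
D_{\nabla,\nabla'}(f)=-\tfrac13\Ga^{abc}\nabla_{abc}f+\tfrac12Q^{cd}\nabla_{cd}f.
\end{equation}
We will also view $\Ga$ as a $1$-form with values in endomorphisms of the tangent bundle.

\begin{lem}\label{D-lem}
(i) One has $\de D_{\nabla,\nabla'}=B_{\nabla'}-B_\nabla$.

\noindent
(ii) Let $\nabla$, $\nabla'=\nabla+\Ga$ and $\nabla''=\nabla'+\Ga'$ be radial flat symplectic connections. Then
$$V=D_{\nabla,\nabla'}+D_{\nabla',\nabla''}-D_{\nabla,\nabla''}$$
is a vector field, and
$$\eta(V)=-\tfrac16\,\pi(\tr(\Ga\we\Ga')).$$
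\end{lem}

\begin{proof}
We work in local coordinates $(y^a)$ on $\wt{Y}$ which are affine for $\nabla$, and denote partial derivatives of functions by subscripts.

\noindent
(i) By the Leibniz rule, the value of either side on $(f,g)$ is
$$-\Ga^{abc}(f_{ab}g_c+f_cg_{ab})+Q^{cd}f_cg_d.$$

\noindent
(ii) By (i), the differential operator $V$ satisfies $\de V=0$, so it is a vector field.
The operators $D_{\nabla,\nabla'}$ and $D_{\nabla,\nabla''}$ kill the coordinates $y^e$. Hence,
$$\eta(V)=\eta_e\,D_{\nabla',\nabla''}(y^e).$$
We have
$$\nabla'_{bc}y^e=-\Ga^e_{bc}, \qquad
\nabla'_{abc}y^e=-\pa_a\Ga^e_{bc}+\Ga^d_{ab}\Ga^e_{dc}+\Ga^d_{ac}\Ga^e_{bd}.$$
Since $\nabla$ and $\nabla'$ are radial, $\nabla\eta=\nabla'\eta$, which means that $\eta_e\Ga^e_{bc}=0$.
Therefore, $\eta_e\nabla'_{bc}y^e=0$ and
$$\eta_e\nabla'_{abc}y^e=-\eta_e\,\pa_a\Ga^e_{bc}=(\pa_a\eta_e)\Ga^e_{bc}=\tfrac12\om_{ae}\Ga^e_{bc}=-\tfrac12\Ga_{abc}.$$
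Substituting this into \eqref{D-def-eq} we get $\eta(V)=\frac16\Ga_{abc}\Ga'^{abc}$. On the other hand,
$$\pi(\tr(\Ga\we\Ga'))=\pi^{aa'}\Ga^b_{ac}\Ga'^c_{a'b}=\Ga_{acd}\,\pi^{aa'}\pi^{bd}\Ga'^c_{a'b}=-\Ga_{acd}\Ga'^{adc},$$
and the assertion follows.
\end{proof}

\subsection{Gluing up to the second order}\label{gluing-sec}

Below we use the same notation for $\at_2(Y)$ and for its image in $H^2(Y,\wt{\Om}^2)$.

\begin{thm}\label{obstruction-thm}
Assume that a contact manifold $Y$ carries a formal $\EE$-algebra $\cA$. Then there exists $\la\in H^1(Y,\wt{\Om}^1_{cl})$ such that
\begin{equation}\label{main-eq}
24\,\pi(\la^2)=\pi(\at_2(Y))
\end{equation}
in $H^2(Y,\OO(-1))$. Here $\la^2\in H^2(Y,\wt{\Om}^2)$ is the square of the image of $\la$ in $H^1(Y,\wt{\Om}^1)$.
\end{thm}

\begin{proof}
{\bf Step 1}. Local trivializations.

By Lemma \ref{D-lem}(i), the automorphism $1+\frac18D_{\nabla,\nabla'}$ of $\wh{\OO}$ transforms a product of the form
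\eqref{moyal-eq} into a product of the same form with $\nabla$ replaced by $\nabla'$.
Hence, we can choose an open covering $(U_i)$ of $Y$, {\it radial} flat symplectic connections $\nabla_i$ over $U_i$,
and filtered isomorphisms $w_i:\cA|_{U_i}\to\wh{\OO}|_{U_i}$ compatible with principal symbols,
such that the induced product $*_i$ satisfies \eqref{moyal-eq} with $\nabla=\nabla_i$.
We set $\Ga_{ij}=\nabla_j-\nabla_i$ and $D_{ij}=D_{\nabla_i,\nabla_j}$.

\medskip

\noindent
{\bf Step 2}. Transition operators.

The operator $T_{ij}=w_jw_i^{-1}$ acts on $f\in\OO(m)$ by
$$T_{ij}f=f+X_{ij}f+R_{ij}f+(\text{terms of degree}\le m-3),$$
where $X_{ij}$ and $R_{ij}$ are $\C$-linear maps of sheaves of degrees $-1$ and $-2$.
Let us expand the identity $T_{ij}(f*_ig)=T_{ij}f*_jT_{ij}g$. In the first order it gives $\de X_{ij}=0$,
so $X=X_{ij}$ is a vector field by Lemma \ref{der-lem}. In the second order it gives
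\begin{align*}
\de R_{ij}(f,g)={}&Xf\cdot Xg+\tfrac18(B_{\nabla_j}-B_{\nabla_i})(f,g)\\
&+\tfrac12\bigl(\{Xf,g\}+\{f,Xg\}-X\{f,g\}\bigr).
\end{align*}
The second line is skew-symmetric in $f,g$, while all the other terms are symmetric. Hence, the second line vanishes,
i.e., $X_{ij}$ preserves $\om$. Thus,
$$\la_{ij}:=\iota_{X_{ij}}\om$$
is a closed $1$-form of degree $0$.
Since $\de(\frac12X^2)(f,g)=Xf\cdot Xg$, the remaining identity together with Lemmas \ref{D-lem}(i) and \ref{der-lem} shows that
\begin{equation}\label{R-eq}
R_{ij}=\tfrac12X_{ij}^2+\tfrac18D_{ij}+W_{ij},
\end{equation}
where $W_{ij}$ is a vector field of degree $-2$.

\medskip

\noindent
{\bf Step 3}. The cocycle condition.

The relation $T_{ik}=T_{jk}T_{ij}$ gives
$$X_{ik}=X_{ij}+X_{jk}, \qquad R_{ik}=R_{ij}+R_{jk}+X_{jk}X_{ij}.$$
By the first equation, $(\la_{ij})$ defines a class $\la\in H^1(Y,\wt{\Om}^1_{cl})$.
Substituting \eqref{R-eq} into the second one we get an equality of vector fields
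\begin{equation}\label{cocycle-eq}
\tfrac12[X_{ij},X_{jk}]=\tfrac18(D_{ij}+D_{jk}-D_{ik})+(W_{ij}+W_{jk}-W_{ik}).
\end{equation}
We are going to contract it with $\eta$. Since $\la_{ij}$ is closed and $\C^*$-invariant, the function
$\eta(X_{ij})=-\la_{ij}(\theta)$ is locally constant. Hence,
$$\eta([X_{ij},X_{jk}])=-d\eta(X_{ij},X_{jk})=-\pi(\la_{ij}\we\la_{jk}).$$
Thus, by Lemma \ref{D-lem}(ii), equation \eqref{cocycle-eq} implies that
\begin{equation}\label{contracted-eq}
24\,\pi(\la_{ij}\we\la_{jk})=\pi(\tr(\Ga_{ij}\we\Ga_{jk}))-48(h_{ij}+h_{jk}-h_{ik}),
\end{equation}
where $h_{ij}=\eta(W_{ij})$ is a section of $\OO(-1)$ over $U_{ij}$.

It remains to identify the class of the cocycle $\tr(\Ga_{ij}\we\Ga_{jk})$ in $H^2(Y,\wt{\Om}^2)$.
The tangent bundle of $\wt{Y}$ descends to a bundle $\TT$ on $Y$, which is an extension of $T_Y$ by $\OO_Y$.
The class of $(\Ga_{ij})$ in $H^1(Y,\wt{\Om}^1\ot{\mathcal E}nd(\TT))$ does not change if we replace the $\nabla_i$ by any other
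local $\C^*$-invariant holomorphic connections. Using pull-backs of local connections on $\TT$, we see that up to a sign it is the image of
the Atiyah class of $\TT$. The trace of the square of the Atiyah class is additive in exact sequences,
so our cocycle represents $\at_2(Y)$, and \eqref{contracted-eq} gives \eqref{main-eq}.
\end{proof}

\subsection{The K\"ahler case}\label{kahler-sec}

Recall the description of Kashiwara's algebroid by cocycles (see \cite{Kas}, \cite[Sec.\ 5]{DS}).
After completion it consists of a covering $(U_i)$ of $Y$ by Darboux charts with the corresponding sheaves $\wh{\EE}_i$,
filtered isomorphisms $\Phi_{ij}:\wh{\EE}_j\to\wh{\EE}_i$ over $U_{ij}$ preserving principal symbols,
and sections $P_{ijk}\in\wh{\EE}_i(U_{ijk})$ of order $0$ with principal symbol $1$, such that
\begin{equation}\label{algebroid-eq}
\Phi_{ij}\Phi_{jk}=\Ad(P_{ijk})\Phi_{ik}, \qquad P_{ijk}P_{ikl}=\Phi_{ij}(P_{jkl})P_{ijl}.
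\end{equation}

\begin{thm}\label{kahler-thm}
A contact manifold $Y$ carries a formal $\EE$-algebra in each of the following cases:

\noindent
(i) $H^2(Y,\OO(-m))=0$ for all $m\ge1$;

\noindent
(ii) $Y$ is compact and K\"ahler.
\end{thm}

\begin{proof}
(i) We can assume that all $U_i$ are Stein. Suppose that all $P_{ijk}-1$ have order $\le -m$, where $m\ge1$.
By \eqref{algebroid-eq}, their symbols of degree $-m$ form a Cech $2$-cocycle with values in $\OO(-m)$.
This cocycle is a coboundary, so we can find $Q_{ij}\in\wh{\EE}_i(U_{ij})$, with $Q_{ij}-1$ of order $\le-m$, such that
$$P'_{ijk}=Q_{ij}\Phi_{ij}(Q_{jk})P_{ijk}Q_{ik}^{-1}$$
differs from $1$ by an operator of order $\le-m-1$. The data $(\Ad(Q_{ij})\Phi_{ij},P'_{ijk})$ still satisfy \eqref{algebroid-eq}.
Iterating and passing to the limit we get isomorphisms with $\Phi_{ij}\Phi_{jk}=\Phi_{ik}$.

\noindent
(ii) We can assume that $Y$ is connected and $\dim Y\ge3$. Then $Y$ is either Fano or isomorphic to some $P^*X$.
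This is proved in \cite{KPSW} and \cite{Dem} for projective $Y$, and in \cite[Thm.\ 1.1]{Liu} for non-projective $Y$.
On $P^*X$ we have $\wh{\EE}_X$. If $Y$ is Fano then $\OO(1)$ is ample, so (i) applies by the Kodaira vanishing theorem.
\end{proof}

\section{Non-existence results}\label{example-sec}

\subsection{A K3 surface with an action of the infinite dihedral group}\label{K3-sec}

By a theorem of Cox \cite{Cox}, every integer between $0$ and $18$ is the Mordell--Weil rank of a complex elliptic K3 surface
with a section. We fix such a surface $\phi:S\to\PP^1$ of rank $18$. By the Shioda--Tate formula, $S$ has Picard number $20$,
and all fibers of $\phi$ are irreducible.

The transcendental lattice $T$ of $S$ is positive definite of rank $2$, and the class of a holomorphic symplectic form $\si_S$ spans an
isotropic line in $T\ot\C$. This line is defined over an imaginary quadratic field. Let
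$$\fo=\Z+\Z\zeta\sub\C$$
be the ring of integers of this field. We rescale $\si_S$ so that all of its periods lie in $\fo$.

Let $s$ be the involution of $S$ acting by $-1$ on the fibers, and let $g$ be the translation by a section of infinite order.
They generate an infinite dihedral group $G$, which is the free product of the groups of order $2$ generated by $s$ and $gs$.
Along the smooth fibers $\si_S$ is the product of a $1$-form on the base with an invariant $1$-form on the fibers.
Hence, $h^*\si_S=\eps(h)\si_S$ for $h\in G$, where $\eps$ is the character with $\eps(g)=1$ and $\eps(s)=-1$.

Let $E$ denote the elliptic curve $\C/\frac12\fo$. We write its actions additively.

\begin{lem}\label{K3-lem}
(i) The space $H^2(S,\C)^G$ is spanned by the class $f$ of a fiber of $\phi$.

\noindent
(ii) There exist a holomorphic principal $E$-bundle $P\to S$, a holomorphic connection form $\al_P$ on it with $d\al_P=\si_S$,
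and a lifting of the action of $G$ to $P$, such that
\begin{equation}\label{lift-eq}
h^*\al_P=\eps(h)\al_P, \qquad h(x+t)=h(x)+\eps(h)t
\end{equation}
for $h\in G$, $x\in P$, $t\in E$.
\end{lem}

\begin{proof}
(i) An $s$-invariant rational class is orthogonal to $\si_S$, so it lies in $\NS(S)_\Q$. Let $o$ be the class of the zero section.
Since the fibers are irreducible, $\NS(S)/\langle f,o\rangle$ is the Mordell--Weil group, on which $s$ acts by $-1$.
Hence, the $s$-invariant classes are spanned by $f$ and $o$. Finally, $g$ fixes $f$ and takes $o$ to the class of a section of infinite order,
which is not in this span.

\noindent
(ii) First, consider the curve $E_0=\C/\fo$. Over a good covering of $S$ we can write $\si_S=d\beta_i$ and $\beta_j-\beta_i=df_{ij}$,
with $\beta_i$ and $f_{ij}$ holomorphic. Up to a sign, the constants $f_{ij}+f_{jk}-f_{ik}$ represent the class of $\si_S$,
which comes from $H^2(S,\fo)$. So after adding constants to the $f_{ij}$ we can assume that they form a cocycle modulo $\fo$.
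Gluing the trivial $E_0$-bundles by $t_i=t_j+f_{ij}$ we get a bundle $P_0$ with the connection form $\al_P=dt_i+\beta_i$.

Since $S$ is simply connected, an $E_0$-bundle with a connection is determined up to an isomorphism by its curvature,
and its automorphisms are the translations by elements of $E_0$. Hence, each of the involutions $h=s$ and $h=gs$ lifts to an automorphism
$\wt{h}$ of $P_0$ satisfying \eqref{lift-eq}. Its square is the translation by some $c\in E_0$. This translation commutes with $\wt{h}$,
so $c=-c$. Let $P$ be the quotient of $P_0$ by the $2$-torsion subgroup of $E_0$.
Then both liftings induce involutions of $P$, and these define an action of $G$.
\end{proof}

\subsection{A Kodaira surface}\label{kodaira-sec}

Let $\Pi$ be the set of triples $\ga=(\eps,a,b)$, where $\eps=\pm1$, $a\in\fo$, and
$$b\in\fo \ \text{ if } \eps=1, \qquad b\in\tfrac12\zeta+\fo \ \text{ if } \eps=-1.$$
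We associate with $\ga$ the affine transformation
$$\ga(z,w)=(\eps z+a,\ w+\eps\bar{a}z+b)$$
of $\C^2$. These transformations form a group, with the multiplication
$$(\eps,a,b)(\eps',a',b')=(\eps\eps',\ a+\eps a',\ b+b'+\eps\bar{a}a').$$
Let $\Pi'\sub\Pi$ be the subgroup of index $2$ given by $\eps=1$. It acts freely and properly discontinuously,
and $B'=\C^2/\Pi'$ is a principal $\C/\fo$-bundle over $\C/\fo$ (a primary Kodaira surface). We set $B=\C^2/\Pi$.

\begin{lem}\label{kodaira-lem}
The group $\Pi$ acts freely on $\C^2$, and $H^2(B,\C)=0$.
\end{lem}

\begin{proof}
If $(-1,a,b)$ fixes $(z,w)$ then $z=a/2$ and $b=|a|^2/2\in\frac12\Z$, which contradicts $b\in\frac12\zeta+\fo$.

The quotient of $\Pi$ by the central subgroup $\{(1,0,b)\}\simeq\fo$ is $\fo\rtimes\{\pm1\}$, which is generated by involutions.
Hence, a homomorphism $\Pi\to\Q$ is determined by its restriction to this central subgroup of rank $2$.
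The commutator of $(1,1,0)$ and $(1,\zeta,0)$ is the nontrivial element $(1,0,\zeta-\bar{\zeta})$, so $b_1(B)\le1$.
Since $B$ is covered by $B'$, its Euler characteristic is zero. Therefore, $b_2(B)=2b_1(B)-2\le0$.
\end{proof}

\subsection{The contact manifold}\label{construction-sec}

Fix $n\ge2$. Let $P_{n-1}$ be the quotient of $P^{n-1}$ by the kernel of the sum map $E^{n-1}\to E$.
It is a principal $E$-bundle over $S^{n-1}$. The sum of the connection forms descends to a connection form on $P_{n-1}$,
still denoted by $\al_P$, and the diagonal action of $G$ on $P_{n-1}$ satisfies \eqref{lift-eq}.
Consider the $1$-form
$$\al=\al_P+z\,dw$$
on $P_{n-1}\times\C^2$. We have
$$d\al=\si:=\si_0+\si_1+\ldots+\si_{n-1},$$
where $\si_0=dz\we dw$, and for $i\ge1$, $\si_i$ is the pull-back of $\si_S$ from the $i$th factor.
Since $\si$ is a symplectic form on $S^{n-1}\times\C^2$, $\al$ is a contact form.

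Let $\ell:\C\to\R$ be the $\R$-linear map with $\ell(1)=1$ and $\ell(\zeta)=0$. We define a surjective homomorphism
$$\rho:\Pi\to G:\ (\eps,a,b)\mapsto g^{\ell(a)}s^{(1-\eps)/2}.$$
For $\ga=(\eps,a,b)$ we have
\begin{equation}\label{F-eq}
\ga^*(z\,dw)=\eps z\,dw+dF_\ga, \quad\text{where } F_\ga=aw+\tfrac12\bar{a}z^2+\eps|a|^2z.
\end{equation}

\begin{lem}\label{action-lem}
The formula
$$\ga(x,z,w)=\bigl(\rho(\ga)x-F_\ga(z,w),\ \ga(z,w)\bigr)$$
defines an action of $\Pi$ on $P_{n-1}\times\C^2$, and $\ga^*\al=\eps\al$.
\end{lem}

\begin{proof}
The equality $\ga^*\al=\eps\al$ follows from \eqref{lift-eq} and \eqref{F-eq}. To get an action we need the function
$$F_\ga\circ\ga'+\eps F_{\ga'}-F_{\ga\ga'}$$
to take values in $\frac12\fo$. By \eqref{F-eq}, its differential vanishes. For $\ga'=(\eps',a',b')$ its value at the origin is
$$F_\ga(a',b')=ab'+\tfrac12\bar{a}a'^2+\eps|a|^2a'\in\tfrac12\fo,$$
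as required.
\end{proof}

Now we set
$$Y=(P_{n-1}\times\C^2)/\Pi, \qquad M=(S^{n-1}\times\C^2)/\Pi.$$
These are fiber bundles over $B$ with compact connected fibers. By Lemma \ref{action-lem}, the distribution $\ker(\al)$ descends to $Y$,
so $Y$ is a compact connected contact manifold of dimension $2n+1$.

We will do our calculations on the unramified double coverings $Y'\to Y$ and $M'\to M$, obtained by replacing $\Pi$ with $\Pi'$.
The forms $\si_i$ descend to $M'$, and
$$p:Y'\to M'$$
is a principal $E$-bundle with the connection form $\al$ and the curvature $\si$.
The product decomposition of $S^{n-1}\times\C^2$ gives a splitting
\begin{equation}\label{split-eq}
T_{M'}=T_0\oplus T_1\oplus\ldots\oplus T_{n-1},
\end{equation}
where $T_0$ is the pull-back of $T_{B'}$, and $\si_i$ is a symplectic form on $T_i$.

\subsection{Closed $2$-forms}\label{forms-sec}

Since $G$ preserves each fiber of $\phi$, for $1\le i\le n-1$ we have a holomorphic map $M\to\PP^1$ induced by $\phi$ on the $i$th factor.
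Let $\nu_i$ be the pull-back of an area form on $\PP^1$ under this map.

\begin{lem}\label{H2-lem}
The space $H^2(M,\C)$ is spanned by the classes of $\nu_1,\ldots,\nu_{n-1}$.
\end{lem}

\begin{proof}
The fiber of $M\to B$ is simply connected, so the Leray spectral sequence gives an exact sequence
$$H^2(B,\C)\to H^2(M,\C)\to H^2(S^{n-1},\C)^G=\bigl(H^2(S,\C)^G\bigr)^{\oplus(n-1)}.$$
It remains to apply Lemmas \ref{kodaira-lem} and \ref{K3-lem}(i).
\end{proof}

Recall that on any complex manifold the sheaf $\Om^1_{cl}$ has a fine resolution by the smooth forms of types $(i,j)$ with $i\ge1$.
Thus, $H^1(\Om^1_{cl})$ is the space of closed smooth $2$-forms with zero $(0,2)$-component, modulo the differentials of $(1,0)$-forms.
The map $H^1(\Om^1_{cl})\to H^1(\Om^1)$ is given by taking the $(1,1)$-component.

\begin{prop}\label{descent-prop}
For every class in $H^1(Y,\Om^1_{cl})$, its pull-back to $Y'$ is represented by the pull-back of a closed $2$-form $\psi$ on $M$
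with $\psi^{0,2}=0$.
\end{prop}

\begin{proof}
It is enough to prove that $p^*:H^1(M',\Om^1_{cl})\to H^1(Y',\Om^1_{cl})$ is surjective,
since we can then average with respect to the covering involution.
So let $\beta$ be a closed $2$-form on $Y'$ with $\beta^{0,2}=0$.

\medskip

\noindent
{\bf Step 1}. We can assume that $\beta$ is $E$-invariant.

Let $\beta=\sum_\chi\beta_\chi$ be the Fourier expansion with respect to the action of the compact group $E$.
Each $\beta_\chi$ is closed and has zero $(0,2)$-component. Let $\bar{R}$ be the vector field of type $(0,1)$ on $Y'$ induced by
$\pa/\pa\bar{t}$, where $t$ is the linear coordinate on $E$.
We have $L_{\bar{R}}\beta_\chi=c_\chi\beta_\chi$, where $\chi\mapsto c_\chi$ identifies the character group of $E$ with a lattice in $\C$.
Hence, the series $\beta'=\sum_{\chi\ne1}c_\chi^{-1}\beta_\chi$ converges to a smooth closed form with zero $(0,2)$-component, and
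$$\beta-\beta_1=L_{\bar{R}}\beta'=d(\iota_{\bar{R}}\beta').$$
The form $\iota_{\bar{R}}\beta'$ has type $(1,0)$, so we can replace $\beta$ by its invariant part $\beta_1$.

\medskip

\noindent
{\bf Step 2}. The equations for an invariant form.

We can write uniquely
$$\beta=\psi+\al\we u+\bar{\al}\we v+h\,\al\we\bar{\al},$$
where $\psi$, $u$, $v$ and $h$ are smooth forms on $M'$ of degrees $2$, $1$, $1$ and $0$.
The condition $\beta^{0,2}=0$ means that $\psi^{0,2}=0$ and $v$ has type $(1,0)$. The condition $d\beta=0$ means that
$$dh=0, \quad du=-h\bar{\si}, \quad dv=h\si, \quad d\psi+\si\we u+\bar{\si}\we v=0.$$
The form $\si$ is not exact, since its restriction to $S^{n-1}$ is not exact. Hence, $h=0$, the forms $u$ and $v$ are closed, and
\begin{equation}\label{gysin-eq}
[\si][u]+[\bar{\si}][v]=0 \quad\text{in } H^3(M',\C).
\end{equation}

\medskip

\noindent
{\bf Step 3}. The forms $u$ and $v$ are exact.

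Since $S$ is simply connected, $H^1(M',\C)=H^1(B',\C)$. Let us multiply \eqref{gysin-eq} by the class of
$\bar{\si}_1\prod_{i\ge2}\si_i\bar{\si}_i$ and by a class $x\in H^3(B',\C)$, and then integrate over $M'$.
The classes $[u]x$ and $[v]x$ have top degree on $B'$, so the remaining factors only enter through their integrals over the fiber $S^{n-1}$.
This integral is nonzero for the first term of \eqref{gysin-eq} and zero for the second.
Thus, $\int_{B'}[u]x=0$ for all $x$, so $[u]=0$. The same argument with $\si_1$ in place of $\bar{\si}_1$ gives $[v]=0$.

An exact $(1,0)$-form is the differential of a holomorphic function, so $v=0$ by compactness of $M'$. Writing $u=dq$ we get
$$\beta=\psi+\al\we dq=(\psi+q\si)-d(q\al).$$
Thus, $\beta$ defines the same class as the closed form $\psi+q\si$, which comes from $M'$.
\end{proof}

\subsection{Evaluating the obstruction}\label{evaluation-sec}

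We are going to test equation \eqref{main-eq} against the closed $(0,2n-2)$-form
$$\kappa=(\bar{\si}_0-\bar{\si}_1)\we\bar{\si}_2\we\ldots\we\bar{\si}_{n-1}$$
on $M'$. Since $\si_i^2=0$ for all $i$, we have
\begin{equation}\label{primitive-eq}
\bar{\si}\we\kappa=0, \qquad \si^{n-1}=(n-1)!\sum_{k}\prod_{i\ne k}\si_i.
\end{equation}
We denote by $\pi_{M'}$ the contraction with the Poisson bivector of $(M',\si)$, normalized as in Sec.\ \ref{general-sec}.

\begin{lem}\label{integral-lem}
(i) Let $\Theta$ be a smooth $(2,2)$-form on $M'$, such that the $(0,2)$-form $p^*\pi_{M'}(\Theta)$ is $\ov{\pa}$-exact on $Y'$. Then
$$\int_{M'}\Theta\we\si^{n-1}\we\kappa=0.$$

\noindent
(ii) For every closed $2$-form $\psi$ on $M$ one has
$$\int_{M'}\psi^2\we\si^{n-1}\we\kappa=0.$$

\noindent
(iii) One has
$$\int_{M'}\ch_2(T_{M'})\we\si^{n-1}\we\kappa\ne0.$$
\end{lem}

\begin{proof}
(i) By \eqref{primitive-eq}, $d(\bar{\al}\we\kappa)=\bar{\si}\we\kappa=0$. Hence, $\al\we\si^n\we\bar{\al}\we\kappa$ is a
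$\ov{\pa}$-closed form of type $(2n+1,2n-1)$ on $Y'$. By Stokes' theorem,
$$0=\int_{Y'}p^*\pi_{M'}(\Theta)\we\al\we\si^n\we\bar{\al}\we\kappa
=\int_Edt\we d\bar{t}\cdot\int_{M'}\pi_{M'}(\Theta)\we\si^n\we\kappa.$$
It remains to use the pointwise identity $\pi_{M'}(\Theta)\we\si^n=n\,\Theta\we\si^{n-1}$.

\noindent
(ii) By Lemma \ref{H2-lem}, it is enough to check that $\nu_i\we\nu_j\we\si^{n-1}\we\kappa=0$ for all $i,j$.
Let us expand this form into monomials. Each of the forms $\nu_k$, $\si_k$, $\bar{\si}_k$ lives on the summand $T_k$ of \eqref{split-eq},
so a nonzero monomial of top degree must contain exactly two factors with index $i$. One of them is $\nu_i$, and
$$\nu_i^2=\nu_i\we\si_i=\nu_i\we\bar{\si}_i=0.$$

\noindent
(iii) We use the splitting \eqref{split-eq}. The bundle $T_0$ is an extension of trivial line bundles, so $\ch_2(T_0)=0$.
Let $N=(S\times\R)/\Z$ be the mapping torus of $g$, where the generator acts by $(x,r)\mapsto(gx,r+1)$.
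For $i\ge1$ we have a smooth map
$$M'\to N:\ (x_1,\ldots,x_{n-1},z,w)\mapsto(x_i,\ell(z)).$$
Both the smooth complex bundle $T_i$ and the closed form $\si_i$ are pulled back under this map. Since $N$ has real dimension $5$, we get
$$\ch_2(T_i)[\si_i]=\ch_2(T_i)[\bar{\si}_i]=0 \quad\text{in } H^6(M',\C).$$
For $i\ge2$ the form $\kappa$ is divisible by $\bar{\si}_i$, so $T_i$ does not contribute to our integral.
By \eqref{primitive-eq}, the contribution of $T_1$ is
$$(n-1)!\int_{M'}\si_0\bar{\si}_0\cdot\ch_2(T_1)\cdot\prod_{i\ge2}\si_i\bar{\si}_i.$$
Integrating first along the fibers of $M'\to B'$, we see that this is equal to
$$(n-1)!\int_{B'}\si_0\bar{\si}_0\cdot\int_S\ch_2(T_S)\cdot\Bigl(\int_S\si_S\bar{\si}_S\Bigr)^{n-2}.$$
This number is nonzero, since $\int_S\ch_2(T_S)=-24$.
\end{proof}

\begin{thm}\label{main-thm}
For every $n\ge2$, the compact contact manifold $Y$ of dimension $2n+1$ constructed in Sec.\ \ref{construction-sec}
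carries no formal $\EE$-algebra.
\end{thm}

\begin{proof}
By Theorem \ref{obstruction-thm}, it suffices to show that \eqref{main-eq} has no solutions. Suppose $\la$ is a solution.

The form $\al$ identifies the cone over $Y'$ with $Y'\times\C^*$, so that $\eta=\tau\al$, where $\tau$ is the coordinate on $\C^*$.
The covering involution changes the sign of $\tau$, so $d\log\tau$ is well defined on $\wt{Y}$.
The contraction of a closed invariant $1$-form with the Euler field is locally constant. Hence, on $Y$ we have
$$\wt{\Om}^1_{cl}=\Om^1_{Y,cl}\oplus\C\cdot d\log\tau.$$
Let us write accordingly $\la=\la_0+\mu\,d\log\tau$, where $\la_0\in H^1(Y,\Om^1_{cl})$ and $\mu\in H^1(Y,\C)$.
By Proposition \ref{descent-prop}, the image of $\la_0$ in $H^1(Y',\Om^1)$ is $p^*[\psi^{1,1}]$, for some closed $2$-form $\psi$ on $M$
with $\psi^{0,2}=0$.

The symplectic form on $Y'\times\C^*$ is
$$\om=\tau\,(d\log\tau\we\al+\si).$$
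It follows that for local holomorphic $1$-forms $\beta,\beta'$ on $M'$ one has
$$\pi(p^*\beta\we p^*\beta')=\tau^{-1}p^*\pi_{M'}(\beta\we\beta'), \qquad \pi(d\log\tau\we p^*\beta)=0.$$
In particular, $\mu$ does not contribute to the pull-back of $\pi(\la^2)$ to $Y'$.
Next, $T_{Y'}$ is an extension of $p^*T_{M'}$ by $\OO_{Y'}$, so $\at_2(Y')=p^*\at_2(M')$.
Up to a nonzero constant, $\at_2(M')$ is the Dolbeault class of the Chern form $\ch_2(T_{M'})$ associated with any Hermitian metric.
Thus, pulling \eqref{main-eq} back to $Y'$ and multiplying by $\tau$, we find that $p^*\pi_{M'}(\Theta)$ is $\ov{\pa}$-exact, where
$$\Theta=\psi^{1,1}\we\psi^{1,1}-c\cdot\ch_2(T_{M'})$$
for some constant $c\ne0$.

Since $\psi^{0,2}=0$, the form $\psi^{1,1}\we\psi^{1,1}$ is the $(2,2)$-component of $\psi^2$.
As $\si^{n-1}\we\kappa$ has type $(2n-2,2n-2)$, Lemma \ref{integral-lem}(i) gives
$$\int_{M'}\psi^2\we\si^{n-1}\we\kappa=c\int_{M'}\ch_2(T_{M'})\we\si^{n-1}\we\kappa.$$
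This contradicts parts (ii) and (iii) of the same lemma.
\end{proof}

\begin{rem}
The endomorphisms of a global object of an algebroid locally modeled on $\EE_X$ form an $\EE$-algebra.
Hence, on our manifold $Y$ none of the algebroids classified in \cite{DP}, including Kashiwara's one, has a global object.
\end{rem}

\begin{rem}
The symplectic manifold $M'$ itself can be quantized by a sheaf of algebras. Indeed, the Leray spectral sequence shows that
$H^1(M',\OO)=H^1(B',\OO)$ and that $H^2(M',\OO)$ is spanned by the classes of the closed forms $\bar{\si}_i$.
The Hodge to de Rham spectral sequence of the compact surface $B'$ degenerates, so the maps $H^i(M',\C)\to H^i(M',\OO)$
are surjective for $i=1,2$. Under this assumption the existence of a deformation quantization of $\OO_{M'}$ is proved in \cite{NT}.
\end{rem}

\end{document}
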